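# Overlap intensity–level velocity correlations that survive the semiclassical limit in the stadium billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerruti, Lakshminarayan, Lefebvre and Tomsovic found numerically that the level velocities of the stadium are strongly correlated with wave packet overlap intensities. Their semiclassical theory returns the correlation to the random matrix value, zero, as ħ → 0. We prove that this fails on the bouncing ball family, and we compute the limit. Take slowly widening energy windows above a transverse threshold, averaged over an arbitrarily short range of lengths. For any symmetric, area-preserving deformation that displaces the flat sides on average, the modulus of the correlation coefficient tends to 1 for a Gaussian packet at the center. At almost all other positions it tends, in the mean square sense, to √(2/3). In addition, every individual stadium admits a fixed smooth potential for which the coefficient tends to 1 over the full energy width of a suitable packet.

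## I. Introduction

Eigenstates of a chaotic system are expected to fill the energy surface evenly, and hence to respond alike when a control parameter is varied. Tomsovic [1] turned this expectation into a test for localization by correlating level velocities with the intensities that the eigenstates have on a wave packet. For N levels of a Gaussian ensemble, the correlation coefficient is 0 ± N^{-1/2}.

Cerruti, Lakshminarayan, Lefebvre and Tomsovic [2] developed a homoclinic orbit theory of this coefficient. They argued that the random matrix value is recovered for small ħ, and left the leading correction undetermined. Their stadium data nevertheless showed large bouncing ball peaks that persisted as the energy was raised. Later semiclassical work treated maps [3] and mixed systems [4]. To our knowledge, the limit of the normalized coefficient has not been established for any ergodic billiard.

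The stadium is ergodic [5], and almost all of its eigenstates equidistribute [6,7]. Its exceptional bouncing ball states have long been studied [8,9]. Hassell [10] proved that almost every stadium has eigenstates with positive weight on the bouncing ball orbits, and Li and Liu [11] detected this weight in position space. Li and Zworski [12] obtained full concentration for almost every stretching of the stadium. These theorems produce exceptional sequences of states. A correlation coefficient requires control of all the levels in a window, because each of them enters the variances.

This paper supplies that control and evaluates the coefficient. Section II states the results. Section III bounds eigenstates averaged over the length of the stadium. Section IV treats the velocities, the intensities and their correlation, and Section V treats a stadium of fixed length. The Appendix contains the estimates near the junction of the straight and curved walls.

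## II. Preliminaries

For velocities $v_j$ and intensities $p_j$, the coefficient of Refs. [1,2] is

$$
\mathcal C=\frac{\langle pv\rangle-\langle p\rangle\langle v\rangle}{\sigma_p\,\sigma_v}. \tag{1}
$$

We take $H=-\Delta$ with Dirichlet conditions on

$$
\Omega_a=\{z=(x,y):\ |y|<1,\ |x|<a+\sqrt{1-y^2}\}.
$$

The wave number $k$ plays the role of $1/\hbar$. Eigenfunctions $\psi_j$ are real and normalized. At a degeneracy they are chosen to diagonalize the perturbation.

Except in Section V we use the even–even states, as in Ref. [2]. In the rectangle $|x|<a$ such a state has the expansion

$$
\psi=\sum_{m\ge1}c_m\cos(\kappa_mx)\,e_m(y),\qquad e_m=\cos\mu_my,\quad \mu_m=(m-\tfrac12)\pi,\quad \kappa_m^2=E-\mu_m^2 . \tag{2}
$$

The energies $\mu_m^2$ are the thresholds. Minimum uncertainty packets are written

$$
\alpha_{z,\xi}(z')=(k/\pi)^{1/2}\exp\left(-k|z'-z|^2/2+ik\xi\cdot z'\right).
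$$

If a vector field $X$ moves the boundary, Hadamard's formula gives $\partial_\lambda E=-\oint (X\cdot\nu)(\partial_\nu\psi)^2ds$. For a Dirichlet solution of $(\Delta+E)u=0$, Rellich's identity reads

$$
\oint (X\cdot\nu)|\partial_\nu u|^2ds=\int\Big[2\,\mathrm{Re}\,\nabla\bar u\cdot(\nabla X)\nabla u+(E|u|^2-|\nabla u|^2)\,\mathrm{div}X\Big]. \tag{3}
$$

For smooth $X$, the second term integrates to $-\frac12\int|u|^2\Delta\,\mathrm{div}X$.

### A. Boundary deformations

Fix $I=[a_-,a_+]$ with $0<a_-<a_+\le 3a_-/2$. Let $X=X_a$ be a smooth vector field that depends continuously on $a$, together with its derivatives. Assume that it respects both reflections and preserves area to first order.

Let $f(x)$ be the $y$ component of $X$ on the upper flat side. We assume that $f$ has nonzero mean, and we scale $X$ so that this mean is $-1/2$. Reversing $X$ reverses the sign of $\mathcal C$. The deformation of Ref. [2], which lengthens the stadium at constant area, is the example

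$$
X=\left(a+\tfrac\pi4\right)h(x)\,\partial_x-\tfrac12(x\partial_x+y\partial_y),
$$

where $h$ is smooth, odd and equal to 1 for $x\ge a_-/2$.

Put $k=\mu_n$ and $W=[k^2+1,\,k^2+K^2]$, and define

$$
\mathsf S[F]=\int_I da\sum_{E_j\in W}F_j,\qquad \langle F\rangle=\frac{\mathsf S[F]}{\mathsf S[1]} .
$$

Let $\alpha$ be the packet centered at $(x_0,y_0)$ with $\xi=(0,1)$. Here $|y_0|<1$ is fixed and $|x_0|\le b<a_-$. Set

$$
v_j=k^{-2}\,\partial_\lambda E_j,\qquad p_j=\frac{ak}{\pi}\,|\langle\alpha|\psi_j\rangle|^2 .
$$

The factor $a$ removes the trivial dependence of the intensities on the length.

**Result 1.** *There is a constant $C$ such that, for all large $K$,*

$$
\limsup_{n\to\infty}\,[1-\mathcal C(x_0=0)]\le\frac{C}{\ln K},\qquad
\limsup_{n\to\infty}\int_{-b}^{b}\Big(\mathcal C(x_0)-\sqrt{2/3}\Big)^2dx_0\le\frac{C}{\ln K}. \tag{4}
$$

*The same bounds hold for the uncentered coefficient $\sum p_jv_j/(\sum p_j^2\sum v_j^2)^{1/2}$, computed at each fixed $a$, when the two errors are integrated over $a\in I$.*

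The window holds on average of order $K^2$ levels, by Eq. (14) below. Random matrix theory would therefore give $\mathcal C\to0$ as $K\to\infty$. By a diagonal argument, one may let $K\to\infty$ slowly with $n$ while $I$ shrinks to any prescribed length. This includes the length $a=1$ studied in Ref. [2].

### B. A potential perturbation

Fix any $a>0$. Let $g\in C_c^\infty(-a,a)$ be real, nonzero, and either even or odd, with $\int g=0$. Define

$$
V(x)=4\,(g*g)(2x),\qquad H(\lambda)=-\Delta+\lambda V,\qquad \alpha=g(x)\,e^{-k(y-y_0)^2/2+iky}, \tag{5}
$$

with $|y_0|<1$. The potential is supported in the rectangle and has zero mean, so it does not change the phase space volume.

Use the states that are even in $y$ and have the parity of $g$ in $x$. Average over the full energy width of the packet, $|\sqrt{E_j}-k|\le\sqrt k$. Unfold the intensities by dividing out the envelope $\exp[-(\sqrt{E_j}-k)^2/k]$.

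**Result 2.** *For every $a>0$ and every $\epsilon>0$, the coefficient at $\lambda=0$ satisfies $\mathcal C=1-O(k^{-1+\epsilon})$ as $k\to\infty$.*

## III. Eigenstates averaged over the length

In Sections III and IV and in the Appendix, $n$ is large in terms of $K$. Constants implied by $\lesssim$ do not depend on $n$ or $K$.

For $E\in W$ the threshold channel has $1\le\kappa_n\le K$. The other channels obey

$$
\kappa_m^2\ge\pi k(n-m)\quad(m<n),\qquad |\kappa_m|^2\ge (m-n)\mu_m\quad(m>n).
$$

These inequalities and the normalization of $\psi$ give

$$
\sum_{m\le n}\frac1{\kappa_m}\lesssim1,\qquad \sum_{m\le n}c_m^2\lesssim1,\qquad |c_m|\lesssim|\kappa_m|^{1/2}e^{-|\kappa_m|a}\quad(m>n). \tag{6}
$$

We use the coordinate $t=x-a$, in which the right cap does not move as $a$ changes.

### A. Crossings at fixed energy

The pressure of a state on the right cap is

$$
P=\int_{\rm arc}t\,(\partial_\nu\psi)^2ds=\sum_m\kappa_m^2c_m^2 .
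$$

The second form is the momentum flux through $t=0$; see Eq. (A1). Hadamard's formula gives $dE/da=-2P$. Equation (3) with $X=x\partial_x$ gives $aP\le\|\psi_x\|^2\le(a+1)P$. Together with Poincaré's inequality in $x$, this yields $1\lesssim P\lesssim k^2$.

Fix $E\in W$, and follow the eigenvalues along analytic branches in $a$, as in Ref. [10]. Label by $r$ the crossings $(a_r,\psi_r)$ of the energy $E$ with $a_r\in I$. Every branch is strictly decreasing, so Weyl's law shows that the number of crossings lies between two positive multiples of $k^2$. A change of variables gives

$$
\mathsf S[F]=\int_WdE\sum_r\frac{F_r}{2P_r}. \tag{7}
$$

It is applied below only to quantities whose sum over an eigenspace is independent of the basis. In particular,

$$
\mathsf S[1]\gtrsim|W|,\qquad \mathsf S[P]\lesssim k^2|W|. \tag{8}
$$

### B. An orthogonality relation

Two crossing states solve the same equation in the same cap. Their Wronskian across $t=0$ therefore vanishes, which gives

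$$
\sum_m c_{rm}c_{r'm}\,\kappa_m\frac{\sin\kappa_m(a_r-a_{r'})}{a_r-a_{r'}}=P_r\,\delta_{rr'} . \tag{9}
$$

When $a_r=a_{r'}$, the quotient is read as $\kappa_m$. In that case Eq. (9) holds because analytic branches diagonalize the pressure. The relation is akin to the boundary quasi-orthogonality of Ref. [13]. We use it in place of the spectral averaging that Ref. [12] carries out with harmonic measure.

For arbitrary complex numbers $\gamma_r$, put

$$
G_m(\tau)=\sum_r\gamma_rc_{rm}e^{i\tau a_r},\qquad \mathcal N^2=\sum_rP_r|\gamma_r|^2 .
$$

By Eq. (6), the terms $m>n$ in Eq. (9) are exponentially small in $\sqrt k$. They can be absorbed, since $(\sum|\gamma_r|)^2\lesssim k^2\mathcal N^2$. Writing the remaining quotients as Fourier integrals gives

$$
\sum_{m\le n}\kappa_m\int_{-\kappa_m}^{\kappa_m}|G_m(\tau)|^2d\tau\le3\mathcal N^2 . \tag{10}
$$

Now keep only the crossings in an interval $I'\subset I$ with midpoint $a_*$ and length at most $\delta$. Introduce

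$$
\chi(a)=\delta\int_0^{1/\delta}e^{-i\tau(a-a_*)}d\tau ,
$$

so that $1/2\le|\chi|\le1$ on $I'$.

We use the duality familiar from the large sieve. Suppose that, for every $E\in W$, numbers $\Lambda_r$ satisfy

$$
\Big|\sum_r\gamma_r\chi(a_r)\Lambda_r\Big|^2\le L\,\mathcal N^2\quad\text{for all }\gamma .
$$

The choice $\gamma_r=\overline{\chi(a_r)\Lambda_r}/P_r$ gives $\sum_r|\Lambda_r|^2/P_r\le4L$. By Eq. (7), $\mathsf S_{I'}[|\Lambda|^2]\le2L|W|$, where $\mathsf S_{I'}$ is $\mathsf S$ restricted to $I'$.

### C. Mean density in phase space

Let $\psi'$ be the part $m<n$ of Eq. (2), set to zero outside the rectangle. Take $\delta=|I'|$, so that $1/\delta\le\kappa_m$ for $m<n$ and large $n$. We have

$$
\sum_r\gamma_r\chi(a_r)c_{rm}=\delta\int_0^{1/\delta}e^{i\tau a_*}G_m(-\tau)\,d\tau .
$$

Equation (10), the Schwarz inequality and duality then give, for any coefficients $\beta_m(E)$,

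$$
\mathsf S_{I'}\Big[\big|\textstyle\sum_{m<n}\beta_mc_m\big|^2\Big]\lesssim|I'|\,|W|\,\sup_E\sum_{m<n}\frac{|\beta_m|^2}{\kappa_m}.
$$

Choose $\beta_m=\langle\alpha_{z,\xi}|\cos(\kappa_mx)e_m\rangle$, with $z$ in a compact subset of the open rectangle. Up to exponentially small errors,

$$
|\beta_m|^2\lesssim k^{-1}\sum_{\pm,\pm}\exp\left(-|(\pm\kappa_m,\pm\mu_m)-k\xi|^2/k\right).
$$

Write $(\kappa_m,\mu_m)=\sqrt E\,(\sin\vartheta_m,\cos\vartheta_m)$. From $\mu_{m+1}-\mu_m=\pi$ it follows that

$$
\pi/\kappa_m\le\vartheta_m-\vartheta_{m+1}\lesssim k^{-1/2}.
$$

The sum over $m$ is thus bounded by a Gaussian integral over the angle. With a constant $c'>0$, and up to the same errors,

$$
\mathsf S_{I'}\big[|\langle\alpha_{z,\xi}|\psi'\rangle|^2\big]\lesssim|I'|\,|W|\,k^{-3/2}e^{-c'k(|\xi|-1)^2}. \tag{11}
$$

### D. Mean density in position space

Take $I'=I$ and $\delta=\max(1,|I|)$, and form

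$$
u(t,y)=\sum_r\gamma_r\chi(a_r)\,\psi_r(a_r+t,y),\qquad t\ge-a_+ .
$$

For $t<0$, its open channel components are $A_me^{i\kappa_mt}+B_me^{-i\kappa_mt}$, where

$$
A_m=\frac\delta2\int_0^{1/\delta}e^{i\tau a_*}G_m(\kappa_m-\tau)\,d\tau .
$$

Equation (10) gives $\sum_{m\le n}\kappa_m|A_m|^2\lesssim\mathcal N^2$. No current enters the cap, so the $B_m$ obey the same bound, apart from exponentially small evanescent terms. Hence

$$
Q:=\mathcal N^2+2\sum_{m\le n}\kappa_m^2\left(|A_m|^2+|B_m|^2\right)\lesssim k\,\mathcal N^2 . \tag{12}
$$

For $t\le-k^{-2/5}$ the evanescent channels are negligible. There the Schwarz inequality and Eq. (6) give $|u|^2\lesssim\mathcal N^2$.

The Appendix proves two further bounds:

- $|u|^2\lesssim |t|^{-2/3}Q/k$ for $|y|\le\frac12$ and $-k^{-2/5}\le t\le\frac18$;
- $|u|^2\le C_\epsilon Q/k$ for $t\ge\epsilon$, up to and including the wall.

Duality now gives

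$$
\mathsf S[\psi(a+t,y)^2]\lesssim|W|\times\begin{cases}|t|^{-2/3},&|y|\le\frac12,\\[2pt] C_\epsilon,&|t|\ge\epsilon .\end{cases} \tag{13}
$$

The singularity at $t=0$ is integrable. This is what prevents weight from accumulating on the last bouncing ball orbit.

### E. The number of levels

Apply Eq. (3) with $X=q(y)\partial_y$. Here $q$ is smooth, odd, nonnegative on $[0,1]$, and equal to $1-y$ for $y\ge\frac14$. The boundary term is nonnegative, so

$$
\|\psi_y\|^2\lesssim1+\int_{|y|<1/4}\psi_y^2\lesssim1+k^2\int_{|y|<1/2}\psi^2 .
$$

The second inequality is the local energy estimate. Adding $\|\psi_x\|^2\lesssim P$, we find that every level in $W$ satisfies

$$
1\lesssim P/k^2+\int_{|y|<1/2}\psi^2 .
$$

Equations (8) and (13) then give

$$
|W|\lesssim\mathsf S[1]\lesssim|W| . \tag{14}
$$

## IV. Semiclassical dynamics

From here on, $c_j$ and $\kappa_j$ denote the threshold channel quantities $c_n$ and $\kappa_n$ of the level $j$. Its bouncing ball weight is $w_j=ac_j^2\lesssim1$.

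### A. Level velocities

We show that, for fixed $K$,

$$
\lim_{n\to\infty}\mathsf S\big[(v-v^0)^2\big]=0,\qquad v_j^0=-2c_j^2\int_{-a}^af(x)\cos^2(\kappa_jx)\,dx . \tag{15}
$$

Let $\mathcal H[\psi]=(k/2\pi)^2|\langle\alpha_{z,\xi}|\psi\rangle|^2\,dz\,d\xi$ be the Husimi measure. We need two standard properties of its weak limits $\rho$ along sequences of eigenfunctions [6,7].

1. The limit $\rho$ is a probability measure on $\overline\Omega_a\times S^1$. The densities $\psi^2$ and $k^{-2}\partial_i\psi\,\partial_l\psi$ converge to the position marginals of $\rho$ and $\xi_i\xi_l\rho$.
2. The limit is transported along every finite trajectory segment that reflects only transversally and at smooth boundary points.

Both statements are local. They remain valid when $a$ converges along the sequence, because this only translates the caps.

The data $(a,\kappa_j,c_j,v_j,\mathcal H[\psi_j],\mathcal H[\psi_j'])$ range over a compact metrizable space, with the vague topology on measures. Under $\mathsf S$ they define a measure $\mathbb P_n$ on that space, whose total mass is bounded by Eq. (14). Let $\mathbb P$ be any weak limit of the $\mathbb P_n$. Each point $(a,\kappa,c,v,\rho,\rho')$ in its support is a limit along eigenfunctions, so properties 1 and 2 apply to $\rho$. "Almost surely" refers to $\mathbb P$.

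*The rectangle.* Let $\mathcal R_a$ be the set of interior phase points whose trajectories avoid the four junction points and equidistribute. By ergodicity [5], $\mathcal R_a$ has full Liouville measure.

Equation (11) holds for every subinterval $I'$. Over the open rectangle, the joint $\mathbb P$-mean of $(a,\rho')$ is therefore bounded by a constant times $da$ times Liouville measure. So $\rho'$ is almost surely carried by $\mathcal R_a$ there.

The threshold term of Eq. (2) has the limit

$$
\rho_b=c^2\cos^2(\kappa x)\,dx\,\frac{dy}2\otimes\frac{\delta_{(0,1)}+\delta_{(0,-1)}}2,\qquad|x|<a,\ |y|<1 .
$$

This measure is singular with respect to $\rho'$, so there is no interference term. The evanescent channels vanish on compact subsets. Thus $\rho=\rho_b+\rho'$ over the open rectangle.

*Singular sets.* By Eq. (13), any fixed set of zero area in the $(t,y)$ plane almost surely carries no weight, except possibly its part in $\{t=0,\ |y|\ge\frac12\}$.

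The interior points of that segment carry no weight either. By property 2, vertical directions are transported into $|y|<\frac12$, and all other directions cross the segment transversally.

The two end points remain. Equation (3) with the dilation field gives $\oint(\partial_\nu\psi)^2\lesssim k^2$. Apply it again with $X$ equal to $\partial_x$ times a bounded, smooth, increasing step of width $\eta$. This shows that $\xi_x^2\rho$ has mass $O(\eta)$ in any vertical strip of width $\eta$. The same holds for $\xi_y^2\rho$ in horizontal strips. Hence no single position carries weight.

It follows that, almost surely, $\rho$ gives no weight to the wall or to the diameters $|x|=a$. It also gives none to the countably many polygonal trajectories that run inside a cap from one junction point to the other.

*The caps.* Every other trajectory in a cap enters the open rectangle, in forward or backward time, after finitely many smooth reflections. It enters with a nonvertical direction. By property 2, the measure $\rho-\rho_b$ is therefore carried by $\mathcal R_a$ everywhere, and it is invariant.

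An invariant measure carried by equidistributing trajectories is a multiple of Liouville measure. This is seen by time averaging a test function and using dominated convergence. Hence, almost surely,

$$
\rho=\rho_b+\text{const}\times\text{Liouville}. \tag{16}
$$

Hadamard's formula, Eq. (3) and property 1 give $v=-2\int\xi\cdot(\nabla X)\xi\,d\rho$. The Liouville part contributes a multiple of $\int_{\Omega_a}\mathrm{div}X$, which is zero. The part $\rho_b$ contributes $v^0$.

The function $(v-v^0)^2$ is bounded and continuous on the data space, and it vanishes almost surely for every limit $\mathbb P$. This proves Eq. (15).

Since $f$ has mean $-1/2$, one integration by parts gives

$$
v_j^0=w_j\,[1+O(1/\kappa_j)] . \tag{17}
$$

### B. Overlap intensities

The threshold term of Eq. (2) has an overlap with $\alpha$ of modulus

$$
\sqrt{\pi/k}\;|c_j\cos\kappa_jx_0|\,e^{-\kappa_j^2/2k},
$$

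up to exponentially small errors. The evanescent channels are negligible.

For the remaining channels, Eq. (11) gives $\mathsf S[k|\langle\alpha|\psi'\rangle|^2]\lesssim|W|k^{-1/2}$. The Schwarz inequality and Eq. (6) also give the uniform bound

$$
k|\langle\alpha|\psi_j'\rangle|^2\lesssim\sum_{m<n}e^{-\kappa_m^2/k}\lesssim1 .
$$

Hence, uniformly for $|x_0|\le b$,

$$
\lim_{n\to\infty}\mathsf S\big[(p-w\cos^2\kappa x_0)^2\big]=0 . \tag{18}
$$

The weights obey two sum rules, valid for each $a$. Let $g_0\ge0$ be a smooth even bump supported in $|x|<\min(1,a_-)$, with Fourier transform $\hat g_0\ge0$. For $\omega\ge1$ put $\Theta=g_0(x)\cos(\omega x)e_n(y)$. For any level above the threshold,

$$
\langle\Theta|\psi_j\rangle=\tfrac12c_j\,[\hat g_0(\kappa_j-\omega)+\hat g_0(\kappa_j+\omega)] .
$$

The bracket is bounded, and it is bounded below when $|\kappa_j-\omega|\le1$. Bessel's inequality gives the first of the following bounds:

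$$
\sum_{|\kappa_j-\omega|\le1}w_j\lesssim1,\qquad\qquad \sum_{|\kappa_j-\omega|\le C_0}w_j\gtrsim1\quad(\omega>C_0). \tag{19}
$$

For the second, note that $\|(H-k^2-\omega^2)\Theta\|\lesssim\omega$. For a suitable constant $C_0$, half the weight of $\Theta$ therefore lies on levels with $|\kappa_j^2-\omega^2|\le C_0\omega$.

Let $N_s(a)$ be the number of levels with $2^s\le\kappa_j<2^{s+1}$. Once $s$ exceeds a fixed constant, Eq. (19) shows that these levels have total weight $\gtrsim2^s$. Equation (14), applied to the smaller window, gives $\int_IN_s\,da\lesssim4^s$. The number $S$ of such ranges inside $W$ is of order $\ln K$. Two applications of the Schwarz inequality give

$$
Z(a):=\sum_{E_j\in W}w_j^2\ \gtrsim\ \sum_s\frac{4^s}{N_s(a)}\ \ge\ \frac{S^2}{\sum_s4^{-s}N_s(a)} .
$$

Consequently,

$$
\int_I\frac{da}{Z(a)}\lesssim\frac1{\ln K},\qquad T:=\mathsf S[w^2]\gtrsim\ln K . \tag{20}
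$$

This holds however strongly the bouncing ball states are mixed with their neighbors.

### C. Weighted level velocities

Use the norm $\|F\|^2=\mathsf S[F^2]$. Then $\mathcal C$ is the cosine of the angle between the centered $p$ and the centered $v$.

Equations (17) and (19) give $\sum_j(v_j^0-w_j)^2\lesssim1$. Centering $w$, or $w\cos^2\kappa x_0$, changes it by a norm of at most $\mathsf S[w]/\sqrt{\mathsf S[1]}$. This is $O(1)$, because $\mathsf S[w]\lesssim K$ and $\mathsf S[1]\gtrsim K^2$.

With Eqs. (15) and (18), we conclude that for large $n$ the centered $v$ lies within distance $O(1)$ of $w$. The centered $p$ lies within distance $O(1)$ of $w\cos^2\kappa x_0$.

At $x_0=0$, both lie within $O(1)$ of the same vector, whose norm is $\sqrt T$. Hence $1-\mathcal C\lesssim1/T$. By Eq. (20), this is the first bound in Eq. (4).

For general $x_0$, define $D(x)=T^{-1}\mathsf S[w^2\cos2\kappa x]$. The cosine of the angle between $w\cos^2\kappa x_0$ and $w$ is exactly

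$$
\frac{\frac12[1+D(x_0)]}{\sqrt{\frac18[3+4D(x_0)+D(2x_0)]}} . \tag{21}
$$

It equals $\sqrt{2/3}$ when $D$ vanishes. If both values of $|D|$ are below $1/10$, then $\|w\cos^2\kappa x_0\|^2\gtrsim T$, and

$$
\Big(\mathcal C-\sqrt{2/3}\Big)^2\lesssim D(x_0)^2+D(2x_0)^2+1/T . \tag{22}
$$

Otherwise Eq. (22) is trivial, since $|\mathcal C|\le1$.

Let $\sigma$ be the measure that $\mathsf S[w^2\,\cdot\,]$ induces on the $\kappa$ axis. Its total mass is $T$, and by Eq. (19) its mass on any unit interval is $O(1)$. Therefore

$$
\int D(x)^2e^{-x^2}dx\lesssim T^{-2}\iint e^{-(\kappa-\kappa')^2}d\sigma(\kappa)\,d\sigma(\kappa')\lesssim\frac1T .
$$

Integrating Eq. (22) over $x_0$ proves the second bound in Eq. (4).

At fixed $a$, the same calculation applies without centering and with $Z(a)$ in place of $T$. It holds whenever the sums over $j$ of the squared errors in Eqs. (15) and (18) are at most 1. The measure of the remaining lengths tends to zero, uniformly in $x_0$. The first inequality of Eq. (20) then completes the proof of Result 1.

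## V. A stadium of fixed length

We now prove Result 2. That a zero-mean function of $x$ singles out the threshold channel was used in Ref. [11]. For the particular potential in Eq. (5), the relation to the overlaps is exact.

For every complex $\kappa$,

$$
\int V\cos2\kappa x\,dx=2\Big(\int g\cos\kappa x\,dx\Big)^2-2\Big(\int g\sin\kappa x\,dx\Big)^2,\qquad\int V\,dx=0 .
$$

It follows that $\int V\phi^2=(\int g\phi)^2$ for every real solution of $-\phi''=\kappa^2\phi$ that has the parity of $g$. This includes $\kappa^2\le0$. Applying it to each channel gives

$$
v_j=\langle\psi_j|V|\psi_j\rangle=\sum_md_{jm}^2,\qquad d_{jm}=\langle g\,e_m|\psi_j\rangle . \tag{23}
$$

Integration by parts in $x$ shows that, for every integer $L$,

$$
\sum_m(E_j-\mu_m^2)^{2L}d_{jm}^2\le\|g^{(2L)}\|^2 .
$$

Fix $0<\epsilon<1/2$. Up to an error $O(k^{-\infty})$, only a channel with $|E_j-\mu_m^2|\le k^\epsilon$ contributes to Eq. (23) or to the overlap. There is at most one such channel.

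The $y$ factor of $\alpha$ has squared overlap $(\pi/2k)\exp[-(\mu_m-k)^2/k]+O(k^{-\infty})$ with $e_m$. For the contributing channel, replacing $\mu_m$ by $\sqrt{E_j}$ changes the exponent by $O(k^{\epsilon-3/2})$. After unfolding and a constant rescaling,

$$
p_j=\big[1+O(k^{\epsilon-3/2})\big]\,v_j+O(k^{-\infty}). \tag{24}
$$

It remains to bound the variance of the velocities from below. Choose the $\mu_m$ nearest to $k$.

Since $\|(H-\mu_m^2)\,ge_m\|=\|g''\|$, at least half the weight of $ge_m$ lies in the window. The window contains $O(k^2)$ levels. By Eq. (23), the largest velocity therefore satisfies $v_{\max}\gtrsim k^{-2}$.

The function $g(x)\cos(k^{1/4}x)e_m(y)$ is a quasimode of energy $\mu_m^2+k^{1/2}$ with error $O(k^{1/4})$. So the window also contains a level farther than $k^\epsilon$ from every threshold, and its velocity is $O(k^{-\infty})$.

In the $\ell^2$ norm over the window, the centered velocity vector thus has length at least $v_{\max}/2$. By Eq. (24), $\|p-v\|\lesssim k^{\epsilon-1/2}v_{\max}$. The angle between the centered vectors is $O(k^{\epsilon-1/2})$, so $1-\mathcal C=O(k^{2\epsilon-1})$. This proves Result 2.

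## VI. Conclusions

Classical ergodicity does not force the overlap intensity–level velocity correlation to vanish as ħ → 0. Just above a threshold, and on average over the length, each stadium eigenstate becomes a mixture of Liouville measure and a single bouncing ball channel. The weight of that channel fixes both the velocity and the intensity. The limiting coefficient is then independent of the deformation, apart from its sign. It is 1 at the center and $\overline{\cos^2}/(\overline{\cos^4})^{1/2}=\sqrt{2/3}$ at typical positions.

The two results have different restrictions. Result 1 covers the deformation and the Gaussian packets of Ref. [2], but it uses threshold windows that widen slowly and an average over lengths. Result 2 needs neither of these, but its packet has a fixed width in $x$ and its perturbation is matched to that packet. We have not determined the coefficient for boundary deformations in wide windows, or for packets away from the bouncing ball family.

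## Appendix: Pointwise bounds in the cap

We prove the two bounds quoted in Section III D. The multiplier estimates are related to those of Burq, Hassell and Wunsch [14].

Extend $u$ by zero beyond the wall, and put $\ell_0=k^{-2/5}$. For $m>n$ and $t<0$, write the channel components as $u_m=A_me^{|\kappa_m|t}+B_me^{-|\kappa_m|t}$. By Eq. (6),

$$
|A_m|\lesssim|\kappa_m|^{1/2}k\,\mathcal N,\qquad|B_m|\lesssim|\kappa_m|^{1/2}e^{-2|\kappa_m|a_-}k\,\mathcal N .
$$

All terms containing these $B_m$ are exponentially small on $-a_+\le t\le0$, and they will be absorbed into $Q$.

### 1. Integral estimates

Let $M(t)$, $R(t)$ and $Y(t)$ be the integrals over $y$ of $|u|^2$, $|u_t|^2$ and $|u_y|^2$. Put $\Pi=R+EM-Y$. Conservation of momentum and the Helmholtz equation give

$$
\Pi(t)=\int_{{\rm arc},\ t'>t}t'\,|\partial_\nu u|^2ds,\qquad M''=4R-2\Pi . \tag{A1}
$$

For $t\le0$, $\Pi$ is constant and equals $\sum_m(|u_m'|^2+\kappa_m^2|u_m|^2)$. Hence $0\le\Pi\lesssim Q$ everywhere.

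For $\ell_0\le s\le2$, Taylor's formula reads

$$
M(s)=\sum_m\big(|u_m|^2+2s\,\mathrm{Re}\,\bar u_mu_m'\big)_{t=0}+\int_0^s(s-t)(4R-2\Pi)\,dt .
$$

An open channel contributes at least $\frac12|u_m|^2-2s^2|u_m'|^2$ to the sum. An evanescent channel contributes $|u_m|^2+2s|\kappa_m|(|A_m|^2-|B_m|^2)$. Therefore

$$
M(0)+s\sum_{m>n}|\kappa_m||A_m|^2+\int_0^s(s-t)R\,dt\lesssim M(s)+s^2Q . \tag{A2}
$$

Taking $s=2$, where $M$ vanishes, gives $\int_0^1R\,dt\lesssim Q$.

Next use Eq. (3) with $X=t^2y\,\partial_y$ for $t>0$ and $X=0$ for $t\le0$. The boundary term is at most $\Pi(0)$. With norms taken over the cap,

$$
2\|tu_y\|^2\le\Pi(0)+4\|tu_y\|\,\|u_t\|+2\|u_t\|^2 .
$$

Thus $\int_0^1t^2Y\,dt\lesssim Q$. Since $EM\le\Pi+Y$, also

$$
k^2\int_0^1t^2M\,dt\lesssim Q . \tag{A3}
$$

Let $\ell_0\le\ell\le\frac12$. By Eq. (A3), some $s\in[2\ell,3\ell]$ has $M(s)\lesssim Q/(k^2\ell^3)\le\ell^2Q$. Equation (A2) then gives

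$$
\int_0^\ell R\,dt\lesssim\ell Q,\qquad M(0)\lesssim\ell_0^2Q,\qquad\sum_{m>n}|\kappa_m||A_m|^2\lesssim\ell_0Q .
$$

The last inequality and the channel expansion give $\int_{-4\ell_0}^0R\,dt\lesssim\ell_0Q$. Integrating $u_t$ from $t=0$ then shows that $M(t)\lesssim\ell_0^2Q$ for $|t|\le4\ell_0$.

Now let $J$ be either the interval $(\ell/2,4\ell)$ with $\ell_0\le\ell\le\frac18$, or the interval $(-4\ell_0,4\ell_0)$ with $\ell=\ell_0$. Since $\ell_0^5=k^{-2}$, in both cases

$$
\int_JM\,dt\lesssim\frac Q{k^2\ell^2},\qquad\int_JR\,dt\lesssim\ell Q,\qquad\int_JY\,dt\lesssim\frac Q{\ell^2}. \tag{A4}
$$

The third bound follows from $Y\le R+EM$.

### 2. Near the junction diameter

Multiply $u$ by a cutoff in $t$ of scale $\ell$, supported in $J$. Multiply it also by a fixed cutoff in $y$, supported in $|y|<\frac34$ and equal to 1 for $|y|\le\frac12$. The product $U$ is supported away from the wall. Equation (A4) and $\ell^5\ge k^{-2}$ give

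$$
k^2\ell^2\|U\|^2+\ell^{-1}\|U_t\|^2+\ell^2\|(\Delta+E)U\|^2\lesssim Q .
$$

Fourier inversion and the Schwarz inequality yield

$$
|U|^2\lesssim Q\int\frac{d^2q}{k^2\ell^2+q_t^2/\ell+\ell^2(|q|^2-E)^2}.
$$

The region $|q|<k/2$ contributes $O(k^{-2}\ell^{-2})$, which is at most a constant times $k^{-1}\ell^{-1/2}$. In the remaining region, integrating first over $|q|^2$ gives at most a constant times

$$
\frac1{k\ell}\int_0^{2\pi}\frac{d\vartheta}{\sqrt{\ell^2+\sin^2\vartheta/(4\ell)}}\lesssim\frac{\ln(1/\ell)}{k\sqrt\ell}.
$$

Hence $|u|^2\lesssim|t|^{-2/3}Q/k$ for $|y|\le\frac12$ and $-\ell_0\le t\le\frac18$. This is the first bound.

### 3. Away from the diameter

Multiply $u$ by a cutoff in $t$ that vanishes for $t\le\epsilon/2$ and equals 1 for $t\ge\epsilon$. The product $U$ lies in the domain of the Dirichlet Laplacian of the unit disk. By Eq. (A3) and the bound on $\int_0^1R\,dt$,

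$$
k^2\|U\|^2+\|(\Delta+E)U\|^2\le C_\epsilon Q .
$$

For the disk, the spectral projector onto wave numbers in $[s,s+1)$ maps $L^2$ to $L^\infty$ with norm $O(\sqrt{1+s})$ [15]. Summing over these bands with the Schwarz inequality gives

$$
\|U\|_\infty^2\lesssim C_\epsilon Q\sum_{s\ge0}\frac{1+s}{k^2+(s^2-E)^2}\lesssim\frac{C_\epsilon Q}{k}.
$$

This is the second bound.
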